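\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,textwidth=16.4cm,textheight=22.5cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\O}{\mathcal O}
\renewcommand{\S}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\p}{\mathfrak p}
\newcommand{\B}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gal}{\mathrm{gal}}
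\newcommand{\runin}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{A short construction of twins in the graph of $p$-groups of maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-groups, maximal class, coclass graphs, periodicity}

\begin{abstract}
Cant, Dietrich, Eick \& Moede (2022) proved for $p\geq 7$ with $p\equiv 5\bmod 6$ a conjecture of Dietrich (2010) on the growth of the branches in the graph of $p$-groups of maximal class. We give a short proof that starts from Blackburn's basic results. The groups concerned are the orbits of an explicit linear action, and multiplication by $p$ shows that every descendant tree of bounded depth recurs $p-1$ levels further down. As there are only finitely many such trees, it also occurs $p-1$ levels further up. The same method gives the known results on Galois trees, and one more lemma removes the condition on $p$ modulo $6$.
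\end{abstract}

\maketitle

\section{Introduction}

\noindent Blackburn \cite{Bla58} began the classification of the finite $p$-groups of maximal class, and for larger primes it is still incomplete; see the book \cite{LGM02} and the survey \cite{DE23}. This paper concerns a periodicity theorem of Cant, Dietrich, Eick \& Moede \cite{CDEM}, and we start with the terminology needed to state it. Throughout, $p\geq 7$ is a prime and
\[ d=p-1,\qquad c=2p-8,\qquad \ell=(p-3)/2. \]

\runin{The graph.} Take one vertex for each isomorphism type of $p$-groups of maximal class, and draw an edge from $G/Z(G)$ to $G$ whenever $G$ is non-abelian. Apart from one isolated vertex, the result is a tree with a single infinite path $S_p(2)\to S_p(3)\to\cdots$, where $|S_p(n)|=p^n$. The end of a directed path of length $k$ from $G$ is a \emph{$k$-step descendant} of $G$, and $G$ is \emph{capable} if it has a $1$-step, or \emph{immediate}, descendant.

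\runin{Branches and skeletons.} Removing $S_p(n+1)$ and its descendants from the tree below $S_p(n)$ leaves the \emph{branch} $\B_p(n)$. Its groups of order $p^{n+e}$ have \emph{depth} $e$, and those of depth at most $k$ form $\B_p(n,k)$. The capable groups in $\B_p(n,n-c)$ form the \emph{skeleton} $\S_p(n)$, which has depth $n-c$. We write $\DD(G,k)$ for the rooted tree of all descendants of $G$, capable or not, at distance at most $k$ from $G$. Two groups $G$ and $H$ are \emph{$k$-step twins} if $\DD(G,k)\cong\DD(H,k)$.

\runin{Periodic patterns.} Dietrich \cite{Die09}, building on \cite{DuS01,ELG08}, established the \emph{first periodicity}
\begin{equation}\label{first}
\B_p(n+d,n-c)\cong\B_p(n,n-c)\quad\text{for all large $n$.}
\end{equation}
This says nothing about the $d$ further levels of $\B_p(n+d,n+d-c)$. He conjectured in \cite[Conjecture~1]{Die10} that these are assembled from trees already present $d$ levels higher up. A version for the unpruned descendant trees belongs to Conjecture~W of \cite{ELNO13}; we make no claim about that version.

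\section{Main results}

\noindent Our aim is a short proof of the following result, which is \cite[Theorem 2.3]{CDEM} and confirms Dietrich's conjecture for the primes in question.

\begin{theorem}\label{main}
Let $p\geq7$ with $p\equiv5\bmod 6$. There is $n_0=n_0(p)$ such that, for all $n\geq n_0$, every skeleton group at depth $n-c$ in $\B_p(n+d)$ has a $d$-step twin at depth $n-c-d$ in $\B_p(n)$.
\end{theorem}

Since $p\geq 11$ here, we have $c\geq p$. Thus Theorem \ref{main} follows from the case $k=d$ and $e=n-c-d$ of the next statement.

\begin{theorem}\label{general}
Let $p\geq7$ with $p\equiv5\bmod 6$, and let $k\geq1$. There is $e_1=e_1(p,k)$ such that, whenever $e_1\leq e\leq n-p-k$, the capable groups at depth $e$ in $\B_p(n)$ and those at depth $e+d$ in $\B_p(n+d)$ yield the same set of trees $\DD(G,k)$, up to isomorphism.
\end{theorem}

The proof in \cite{CDEM} partitions the skeleton into Galois trees, establishes a local-to-global principle by an eigenspace decomposition, and finds above the given group a long path inside one Galois tree. It then appeals to the proof of \cite[Theorem 1.3]{Die10}, with enlarged constants. That proof, together with the stabiliser theorem \cite[Theorem 5.1]{Die10}, supplies the isomorphism of descendant trees and deals with the non-capable groups.

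Our proof occupies Sections \ref{prelim}--\ref{period}. It uses none of these results, nor \eqref{first}, nor the description of skeleton groups; the external facts it needs are the textbook ones recalled below. There are two simplifications. First, one linear action describes capable and non-capable groups alike (Proposition \ref{param}), and the isomorphism of descendant trees is just multiplication by $p$. Second, we look for a twin \emph{below} the given group. One always exists, and the direction can afterwards be reversed because only finitely many trees occur. Galois trees play no part in this. We do not obtain an explicit value of $n_0$.

Several ingredients have earlier sources. The homomorphisms $\O\wedge\O\to\O$, the action of units and Galois automorphisms on them, and the role of $p\bmod 6$ are due to Leedham-Green \& McKay, see \cite{LMc84} and \cite[Chapter 8]{LGM02}. Eick, Komma \& Saha \cite{EKS25} use Lie rings to describe the quotients $G/Z(G)$; we keep the centre, with parameters like those in Blackburn's power relations. Lemma \ref{average} is a form of the local-to-global principle \cite[Theorem 4.1]{CDEM}, proved here by averaging. The idea of matching $p$-th powers of units with multiplication by $p$ is Dietrich's \cite{Die10}, see also \cite[Proposition 5.7]{CDEM}.

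The last two sections contain by-products. Section \ref{galois} recovers the other two main theorems of \cite{CDEM}. Section \ref{other} proves the following extension, which we have not found in the literature.

\begin{theorem}\label{all}
Theorems \ref{main} and \ref{general} hold for every prime $p\geq7$.
\end{theorem}

\section{Preliminaries}\label{prelim}

\runin{Algebraic number theory.} Let $R$ be the group ring over $\Z_p$ of a cyclic group $\langle\theta\rangle$ of order $p$, and put $\kappa=\theta-1$ and $\nu=1+\theta+\dots+\theta^d$. The ring $R$ is local with maximal ideal $(p,\kappa)$. Its quotient $\O=R/\nu R$ is the valuation ring of the $p$-th cyclotomic field $\K$ over $\Q_p$, with maximal ideal $\p=\kappa\O$ and $\p^d=p\O$. We have $S_p(n)\cong(\O/\p^{n-1})\rtimes\langle\theta\rangle$. Put $I_n=\kappa^{n-1}R$. Since $\kappa R\cap\nu R=0$, for $n\geq2$ we may identify $I_n$ with $\p^{n-1}$; in particular, $pI_n=I_{n+d}$.

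The maps $\sigma_i\colon\theta\mapsto\theta^i$ with $p\nmid i$ are automorphisms of $R$ and form the Galois group $\G$ of $\K$. Let $\U$ be the unit group of $\O$, and write $\U_j=1+\p^j$ and $\U(k)=1+p^k\O$. Then $\U_1=\langle\theta\rangle\times\U_2$, and the logarithm is a $\G$-isomorphism $\U_2\to\p^2$ that maps $\U(k)$ onto $p^k\O$, see \cite[Chapter II.5]{Neu}. Hence $u\mapsto u^p$ maps $\U(k)$ onto $\U(k+1)$ for $k\geq1$. An element $w=(u,\sigma_i)$ of the compact group $W=\U\rtimes\G$ acts on $\O$, and on each $I_n$ with $n\geq 2$, by $w(y)=u\sigma_i(y)$.

\runin{Homomorphisms.} Let $\Lambda=\O\wedge\O$, formed over $\Z_p$, with $\theta$ acting diagonally, and put
\[ \lambda=\sum\nolimits_{0\leq i<j\leq d}\theta^i\wedge\theta^j. \]
The next lemma is known, cf.\ \cite[Section 8.3]{LGM02}; we include a proof because we need this particular generator.

\begin{lemma}\label{wedge}
The element $\lambda\in\Lambda$ is fixed by $\theta$, and $\Lambda=\Z_p\lambda\oplus F$ for a free $R$-module $F$ of rank $\ell$.
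\end{lemma}

\begin{proof}
The $R$-module $R\wedge R$ is free on the elements $1\wedge\theta^i$ with $1\leq i\leq\ell+1$. Regard $\lambda$ as an element of $R\wedge R$. Its coefficient at $1\wedge\theta$ is the unit $\nu-2\theta^d$, so $\lambda$ can replace $1\wedge\theta$ in this basis. The kernel of $R\wedge R\to\Lambda$ is generated by $\nu\wedge1$, and $\kappa\lambda=2\,\nu\wedge1$.
\end{proof}

For $n\geq2$ let $\Gamma_n=\Hom_R(\Lambda,I_n)$ and $\Delta_n=\Gamma_n\setminus\Gamma_{n+1}$, so that $p\Gamma_n=\Gamma_{n+d}$. Every $x\in\Gamma_n$ vanishes on $\lambda$, since $\theta$ has no non-zero fixed point in $I_n$. The group $W$ acts $\Z_p$-linearly on $\Gamma_n$ by
\[ w\cdot x=w\circ x\circ(w\wedge w)^{-1}, \]
and the unit $\theta$ acts trivially. We write $W_x$ for the stabiliser of $x$, and $\St_m(x)$ for that of $x+\Gamma_m$.

\runin{Groups of maximal class.} Let $G$ have maximal class and order $p^m$ with $m\geq p+2$. Put $P_i=\gamma_i(G)$ for $i\geq2$, and $P_1=C_G(P_2/P_4)$. We use the following facts, see \cite{Bla58} or \cite[III.14]{Hup67}.
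\begin{itemize}
\item[(B1)] The series $G>P_1>\dots>P_{m-1}=Z(G)>1$ has factors of order $p$, and its terms $P_2,P_3,\dots$ are the only normal subgroups of index at least $p^2$.
\item[(B2)] The group $P_1$ is regular, and the $p^q$-th powers in $P_i$ generate $P_{i+qd}$.
\item[(B3)] If $s\in G\setminus P_1$, then $C_{P_1}(s)=Z(G)$; in particular, $s^p\in Z(G)$.
\end{itemize}
Conversely, a $p$-group containing an element with centraliser of order $p^2$ has maximal class \cite[III.14.23]{Hup67}. In a regular $p$-group, $[g,h]^{p^q}=1$ if and only if $[g^{p^q},h]=1$, see \cite[III.10.6]{Hup67}.

Lastly, Baer's correspondence \cite{Bae38} identifies the finite $p$-groups of class at most $2$ with the Lie rings of $p$-power order and class at most $2$, by means of $gh=g+h+\frac12[g,h]$. It respects homomorphisms, the Lie bracket is the group commutator, and $ghg^{-1}=h+[g,h]$.

\section{A parametrisation of the branches}\label{coords}

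\noindent For $n\geq2$ and $e\geq1$ consider the finite abelian group of triples $(f,a,b)$ given by
\[ V_{n,e}=\Hom_R(\Lambda,I_n/I_{n+e})\times(I_{n+e-1}/I_{n+e})\times(I_{n+e-1}/I_{n+e}). \]
Since $f(\lambda)$ is fixed by $\theta$, it lies in $I_{n+e-1}/I_{n+e}$. We can therefore let $w=(u,\sigma_i)\in W$ and a further symbol $\eta$ act linearly on $V_{n,e}$ by
\begin{align*}
w\cdot(f,a,b)&=\bigl(w\circ f\circ(w\wedge w)^{-1},\ \sigma_i(a),\ i^{-1}w(b)\bigr),\\
\eta\cdot(f,a,b)&=\bigl(f,\ a+f(\lambda),\ b+a+\tfrac12f(\lambda)\bigr).
\end{align*}
This defines an action of the free product $A=W*\langle\eta\rangle$. We have $A=YW$, where $Y$ is the normal closure of $\eta$. Define
\[ \pi\colon V_{n,e+1}\to V_{n,e},\qquad (f,a,b)\mapsto(f\bmod I_{n+e},0,0). \]
We identify $\Gamma_n/\Gamma_{n+e}$ with the set of triples $(x\bmod I_{n+e},0,0)$, $x\in\Gamma_n$. This set is $W$-invariant and fixed pointwise by $\eta$, hence by $Y$. By Lemma \ref{wedge} it is the image of $\pi$: the map $f$ can be lifted on $F$, and $f(\lambda)$ vanishes modulo $I_{n+e}$. It follows that $\pi$ commutes with $A$.

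Let $\X(n)$ be the infinite rooted tree whose vertices at depth $e\geq1$ are the $A$-orbits on $V_{n,e}$, with edges given by $\pi$. Multiplication by $p$ is an $A$-isomorphism $V_{n,e}\to V_{n+d,e}$ that commutes with $\pi$, so
\begin{equation}\label{shift}
\X(n)\cong\X(n+d).
\end{equation}

\begin{proposition}\label{param}
Down to depth $n-p$, the tree of descendants of $S_p(n)$ is isomorphic to $\X(n)$. The zero triple in $V_{n,1}$ corresponds to $S_p(n+1)$.
\end{proposition}

\begin{proof}
Let $1\leq e\leq n-p$ and $q=\lceil e/d\rceil$. Then $e\leq qd\leq n-2$, and so
\begin{equation}\label{range}
I_n\leq p^qR\quad\text{and}\quad p^qI_n\leq I_{n+e}.
\end{equation}
Let $G$ be an $e$-step descendant of $S_p(n)$. Then $P_1/P_n$ is abelian. By (B2), the group $P_n$ has exponent dividing $p^q$ and lies in the subgroup generated by the $p^q$-th powers in $P_1$. These powers are central in $P_1$ by regularity. Thus $P_1$ has class at most $2$, and we regard it as a Lie ring $L$. A \emph{marking} of $G$ is a pair $(s,t)$ with $s\in G\setminus P_1$ and $t\in P_1\setminus P_2$.

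\smallskip\noindent\emph{The triple of a marking.} By (B3), setting $\theta g=sgs^{-1}$ makes $L$ an $R$-module on which $\kappa$ has kernel $Z(G)$ of order $p$. Since $\kappa P_j\leq P_{j+1}$, comparing orders gives $P_j=\kappa^{j-1}L=I_jt$ for all $j$. Hence $P_1\setminus P_2=R^\times t$, and $y\mapsto yt$ is a bijection $I_2/I_{n+e}\to P_2$. The elements $\nu t$ and $s^p$ are fixed by $\theta$, so they lie in $Z(G)$, and $[L,L]\leq P_n$. There is thus a unique $(f,a,b)\in V_{n,e}$ with
\begin{equation}\label{triple}
[yt,zt]=f(y\wedge z)t\quad(y,z\in R),\qquad \nu t=at,\qquad s^p=bt.
\end{equation}

\smallskip\noindent\emph{Each triple belongs to exactly one marked group.} Given $(f,a,b)$, let $J=I_{n+e}+\Z_p(\nu-a)$, an ideal of $R$. The augmentation map shows that $J\cap I_2=I_{n+e}$ and $|R:J+I_2|=p$, so $|R/J|=p^{n+e-1}$. A marked group with this triple therefore has $L\cong R/J$ with $t\mapsto 1$, and \eqref{triple} determines it up to isomorphism.

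Conversely, put $L=R/J$ and $t=1$. By \eqref{range} we have $f(y\wedge z)=0$ for $y\in\nu R+I_n$, so \eqref{triple} makes $L$ a Lie ring of class at most $2$. Its automorphism $\theta$ satisfies $\theta^p=1$ and fixes the central element $bt$. Hence there is a cyclic extension $G=\langle s\rangle L$ in which $s$ acts as $\theta$ and $s^p=bt$. As $|C_L(s)|=|L/\kappa L|=p$, the group $G$ has maximal class. Moreover, $G/I_nt\cong S_p(n)$, and the image of $L$ there is abelian. So $L=P_1$, and $(s,t)$ is a marking with the given triple.

\smallskip\noindent\emph{Changing the marking.} Every element of $P_1$ is a product of two elements of $P_1\setminus P_2$. Hence any two markings of $G$ are joined by moves of the following two kinds.

The first replaces $(s,t)$ by $(s^i,ut)$, where $p\nmid i$ and $u\in R^\times$. The element formerly written as $w(y)t$, with $w(y)=u\sigma_i(y)$, now has coordinate $y$. By \eqref{triple} the new triple is
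\[ \bigl(w^{-1}\circ f\circ(w\wedge w),\ \sigma_i^{-1}(a),\ i\,w^{-1}(b)\bigr)=w^{-1}\cdot(f,a,b). \]
Every element of $W$ arises in this way.

The second replaces $(s,t)$ by $(ts,t)$. Write $*$ for the new module structure. From $(ts)^j=t(\theta t)\cdots(\theta^{j-1}t)s^j$ we obtain $\theta^j*t=\theta^jt+\sum_{0\leq i<j}[\theta^it,\theta^jt]$, and therefore
\[ \nu*t=\nu t+f(\lambda)t\quad\text{and}\quad (ts)^p=\nu t+\tfrac12f(\lambda)t+s^p. \]
The additive map $y\mapsto y*t-yt$ takes values in $[L,L]$, so by \eqref{range} it vanishes on $I_n$. As $[L,L]$ is central in $L$, it follows that $[y*t,z*t]=[yt,zt]=f(y\wedge z)*t$. Thus the new triple is $\eta\cdot(f,a,b)$.

\smallskip
The triples of $G$ therefore form one $A$-orbit, and this orbit determines $G$. For $e\geq2$, the induced marking of $G/Z(G)$ has triple $\pi(f,a,b)$. The zero triple in $V_{n,1}$ gives $(\O/\p^n)\rtimes\langle\theta\rangle=S_p(n+1)$.
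\end{proof}

For $x\in\Gamma_n$ let $C_{n,e}(x)$ be the vertex of $\X(n)$ containing $x+\Gamma_{n+e}$. These are exactly the capable vertices at depth $e$. Hence, for $1\leq e<n-p$, the capable groups at depth $e$ in $\B_p(n)$ are the $C_{n,e}(x)$ with $x\in\Delta_n$.

Put $m=n+e$. The stabiliser of $x+\Gamma_m$ in $A$ is $Y\St_m(x)$, and the kernel of $\pi^j\colon V_{n,e+j}\to V_{n,e}$ is $V_{m,j}$. Consequently,
\begin{equation}\label{desc}
\text{the $j$-step descendants of $C_{n,e}(x)$ are the orbits of $Y\St_m(x)$ on $x+V_{m,j}\subseteq V_{n,e+j}$.}
\end{equation}

\section{The periodicity result}\label{period}

\noindent In this section we work in the trees $\X(n)$, so there is no upper bound on the depth. We say that $x\in\Gamma_n$ is \emph{centred at level $m$} if $\St_m(x)\leq W_x\,\U_2$; equivalently, $\St_m(x)=W_x(\St_m(x)\cap\U_2)$.

\begin{lemma}\label{average}
For $m\geq n$, every coset $x+\Gamma_m$ in $\Gamma_n$ contains an element that is centred at level $m$.
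\end{lemma}

\begin{proof}
The normal pro-$p$ subgroup $\St_m(x)\cap\U_1$ of $\St_m(x)$ has index dividing $d^2$. By the Schur--Zassenhaus theorem it has a complement $Q$. The average $x'=|Q|^{-1}\sum_{w\in Q}w\cdot x$ lies in $x+\Gamma_m$ and is fixed by $Q$ and by $\theta$. Thus $\St_m(x')=\St_m(x)\leq Q\,\U_1\leq W_{x'}\,\U_2$.
\end{proof}

The congruence on $p$ enters only through the next lemma.

\begin{lemma}\label{free}
Let $p\equiv5\bmod6$. Then $W_x\cap\U_2=1$ for all $x\in\Delta_n$. For each $k\geq 1$ there is $e_0=e_0(p,k)$ such that $\St_{n+e}(x)\cap\U_2\leq\U(k+1)$ for all $n$, all $x\in\Delta_n$ and all $e\geq e_0$.
\end{lemma}

\begin{proof}
Suppose $u\in\U_2$ fixes $x$. Then $x$ is a non-zero map intertwining the $\Q_p$-linear operators $u\wedge u$ on $\K\wedge\K$ and $u$ on $\K$, so these have a common eigenvalue. The eigenvalues of $u$ are its Galois conjugates. Hence $\sigma(u)\sigma'(u)=u$ for some $\sigma,\sigma'\in\G$, that is, $(\sigma+\sigma'-1)\log u=0$. The eigenvalues of $\sigma+\sigma'-1$ have the form $\zeta+\zeta'-1$ with $d$-th roots of unity $\zeta,\zeta'$. Two roots of unity with sum $1$ have order $6$, and $6\nmid d$. Therefore $\log u=0$ and $u=1$.

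Now fix $n$. The pairs $(u,x)\in(\U_2\setminus\U(k+1))\times\Delta_n$ with $u\cdot x-x\in\Gamma_{n+e}$ form a compact set. These sets decrease with $e$ and have empty intersection, so they are empty for large $e$. Multiplication by $p$ shows that the bound depends only on $n\bmod d$.
\end{proof}

\begin{proposition}\label{scale}
Let $x\in\Delta_n$ and $e,k\geq1$, and put $m=n+e$. If $\St_m(x)\leq W_x\,\U(k+1)$, then $C_{n,e}(x)$ and $C_{n,e+d}(x)$ are $k$-step twins in $\X(n)$.
\end{proposition}

\begin{proof}
Put $N=\St_m(x)\cap\U(k)$ and $N'=\St_{m+d}(x)\cap\U(k+1)$. As $W_x\leq\St_{m+d}(x)\leq\St_m(x)$, the hypothesis gives $\St_m(x)=W_xN$ and $\St_{m+d}(x)=W_xN'$.

Let $u\in\U(k)$ and $y=u\cdot x-x$. As an operator on $\Gamma_n$ we have $u=1+D$, where $D\Gamma_i\leq p^k\Gamma_i$ for all $i\geq n$. Hence, if $y\in\Gamma_i$, then
\begin{equation}\label{power}
u^p\cdot x-x=\Bigl(p+\tbinom p2D+\dots+\tbinom p{p-1}D^{p-2}+D^{p-1}\Bigr)y\equiv py\mod p^{k+1}\Gamma_i.
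\end{equation}
In particular, $y\in\Delta_i$ implies $u^p\cdot x-x\in\Delta_{i+d}$. So $u\in N$ if and only if $u^p\in N'$, and $u\mapsto u^p$ maps $N$ onto $N'$.

For $1\leq j\leq k$ consider the bijections
\[ \phi\colon x+V_{m,j}\to x+V_{m+d,j},\qquad x+v\mapsto x+pv. \]
They commute with $\pi$. They commute with $YW_x$, which acts linearly and fixes $x$. The group $\U(k)$ acts trivially on $V_{m,j}$ and $V_{m+d,j}$, because $p^k$ annihilates $I_m/I_{m+j}$ and $I_{m+d}/I_{m+d+j}$. Thus $u\in N$ acts on the source of $\phi$ as translation by $y$, and by \eqref{power} the element $u^p\in N'$ acts on the target as translation by $py$. It follows that $\phi$ carries the orbits of $Y\St_m(x)=YW_xN$ onto those of $Y\St_{m+d}(x)=YW_xN'$. Now apply \eqref{desc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\F(n,e)$ be the set of isomorphism types of the trees $\DD(C_{n,e}(x),k)$ in $\X(n)$, where $x\in\Delta_n$. By Lemma \ref{average} we may take $x$ centred at level $n+e$. If $e\geq e_0$, then Lemma \ref{free} allows us to apply Proposition \ref{scale}, and so
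\begin{equation}\label{mono}
\F(n,e)\subseteq\F(n,e+d).
\end{equation}
Every vertex has at most $|V_{n+e,1}|=p^{\ell+3}$ immediate descendants, so all the $\F(n,e)$ lie in one finite set. By \eqref{shift} we have $\F(n,e)=\F(n+d,e)$. Thus \eqref{mono} describes finitely many ascending chains, one for each pair of residues of $n$ and $e$ modulo $d$, and they all become constant. Hence there is $e_1$ with $\F(n,e)=\F(n+d,e+d)$ for all $n$ and all $e\geq e_1$. If $e+k\leq n-p$, then Proposition \ref{param} identifies these two sets with the sets of trees in the theorem.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Galois trees}\label{galois}

\noindent Following \cite{CDEM}, the \emph{Galois order} $\gal(G)$ is the $p'$-part of $|\Aut(G)|$. Delete from $\S_p(n)$ its root and all edges between groups of different Galois orders; the components that remain are the \emph{Galois trees}. A Galois tree has \emph{ramification level} $e$ if one of its groups at depth $e$ has at least two immediate descendants in it. The next result is \cite[Theorems 2.1 and 2.2]{CDEM}; the assumption that the tree has a group at depth $e$ is implicit there.

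\begin{theorem}\label{trees}
Let $n\geq\max\{c,8\}$, and let $\R$ be a Galois tree in $\S_p(n)$ with Galois order $h$.
\begin{itemize}
\item[\rm a)] All leaves of $\R$ have depth $n-c$.
\end{itemize}
Suppose also that $p\equiv5\bmod6$, that $e_0(p,1)<e<n-c$, and that $\R$ has a group at depth $e$.
\begin{itemize}
\item[\rm b)] For each such group, the number of its immediate descendants in $\R$ is a power of $p$.
\item[\rm c)] If $e+d<n-c$, then $e$ is a ramification level of $\R$ exactly when $e+d$ is.
\item[\rm d)] If $e+d<n-c$ and the root of $\R$ has depth $e$, then some Galois tree in $\S_p(n)$ with Galois order $h$ has its root at depth $e+d$.
\end{itemize}
\end{theorem}

\begin{proof}
For $p\geq11$, Proposition \ref{param} shows that the skeleton groups at depth $e\geq1$ are the $W$-orbits on $\Delta_n$ modulo $\Gamma_m$, where $m=n+e$. The number of markings of $G=C_{n,e}(x)$ is $d^2$ times a power of $p$, and $\Aut(G)$ permutes them freely, with one orbit for each of the $|W:\St_m(x)|$ triples of $G$. Hence
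\begin{equation}\label{gal}
\gal(G)=|\St_m(x)\,\U_1:\U_1|.
\end{equation}
For $p=7$, which concerns only a), we take this description of the skeleton and \eqref{gal} from \cite[Section 4]{DEi17} and \cite[Lemma 5.4]{Die10}. By \eqref{gal}, if $y\in\Gamma_m$, then $\gal(G)/\gal(C_{n,e+1}(x+y))$ is the $p'$-part of the length of the $\St_m(x)$-orbit of $x+y+\Gamma_{m+1}$.

a) Choose $x$ centred at level $m$. Then $\St_{m'}(x)\,\U_1=W_x\,\U_1$ for all $m'\geq m$, so the groups $C_{n,e}(x),\dots,C_{n,n-c}(x)$ all have the same Galois order.

b) With this $x$, Lemma \ref{free} gives $\St_m(x)=W_xN$, where $N=\St_m(x)\cap\U(1)$ acts on $x+\Gamma_m/\Gamma_{m+1}$ as the translations by a $W_x$-invariant subspace $T$. The immediate descendants of $G$ in the skeleton are therefore the $W_x$-orbits on $(\Gamma_m/\Gamma_{m+1})/T$. Their lengths are prime to $p$, since $W_x\cap\U_1=\langle\theta\rangle$ acts trivially. The descendants in $\R$ thus correspond to the fixed points, which form a subspace.

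c), d) Let $K$ be a skeleton group at depth $e'\geq e_0(p,k)$, and let $H$ be a $d$-step descendant of $K$ in the skeleton with $\gal(H)=\gal(K)$. Write $H=C_{n,e'+d}(x)$ with $x$ centred at level $n+e'+d$. By \eqref{gal}, the element $x$ is also centred at level $n+e'$. Lemma \ref{free} and Proposition \ref{scale} show that $K$ and $H$ are $k$-step twins in $\X(n)$. The map $\phi$ preserves capability and orbit lengths, so it preserves the Galois orders of the immediate descendants in the skeleton. By a), such an $H$ exists for every $K$ with $e'+d\leq n-c$. Now take $k=1$. For c), apply this to all pairs $K,H$ in $\R$ with $e'=e$. For d), let $K$ be the immediate ancestor of the root of $\R$.
\end{proof}

\begin{remark}
The last paragraph also locates twins as in \cite[Theorem 7.1]{CDEM}. Let $d$ have $r$ prime factors, counted with multiplicity. Galois orders in the skeleton, away from its root, divide $d$. So among a deep skeleton group and its ancestors at distances $d,2d,\dots,(r+1)d$, two consecutive ones $H$ and $K$ have the same Galois order, and they are $(r+1)d$-step twins in $\X(n)$. This count bounds the distance to $H$ by $rd$, where \cite{CDEM} states $pr-d$; the value does not affect Theorem \ref{main}.
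\end{remark}

\section{The remaining primes}\label{other}

\noindent Only Lemma \ref{free} needs a replacement. By \cite[Theorem 8.3.1]{LGM02}, every $x\in\Gamma_n$ can be written uniquely as $\sum_{i=2}^{\ell+1}x_i\mathbb S_i$ with $x_i\in\K$, where
\[ \mathbb S_i(y\wedge z)=\sigma_i(y)\sigma_{1-i}(z)-\sigma_{1-i}(y)\sigma_i(z). \]
The element $(u,\sigma)\in W$ replaces $x_i$ by $\rho_i(u)^{-1}\sigma(x_i)$, where $\rho_i(u)=u^{-1}\sigma_i(u)\sigma_{1-i}(u)$. The idea is to pass to a nearby ancestor for which each coordinate is either zero or far from zero.

\begin{lemma}\label{gap}
For each $k\geq 1$ there is $M=M(p,k)$ with the following property. If $x\in\Delta_n$ and $m>n+M$, then there are $\mu\in\{0,\dots,M\}$ and $x'\in x+\Gamma_{m-\mu}$ with $\St_{m-\mu}(x')\leq W_{x'}\,\U(k+\mu+1)$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of $\K$ with $v(\kappa)=1$. The $\Gamma_j=\kappa^{j-2}\Gamma_2$ are full $\O$-lattices in $\K^\ell$, so there is $\delta\geq0$ with $(\p^{j+\delta})^{\oplus\ell}\leq\Gamma_j\leq(\p^{j-\delta})^{\oplus\ell}$ for all $j$. By compactness of $\U_2$, for each $j\geq 1$ there is $g(j)\geq1$ such that, for every set $J$ of indices and every $u\in\U_2$,
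\begin{equation}\label{near}
\rho_i(u)\in\U_{g(j)}\text{ for all }i\in J\quad\Longrightarrow\quad u\in\U(j)\cdot\bigcap\nolimits_{i\in J}\ker\rho_i.
\end{equation}
Put $\mu_0=0$ and $\mu_{j+1}=\mu_j+2\delta+g(k+\mu_j+1)$, and let $M=\mu_\ell$.

One of the $\ell+1$ disjoint intervals $[m-\mu_{j+1}+\delta,\,m-\mu_j+\delta)$, $0\leq j\leq\ell$, contains none of the $\ell$ values $v(x_i)$. For this $j$ put $\mu=\mu_j$ and $g=g(k+\mu+1)$, and let $J$ be the set of $i$ with $v(x_i)<m-\mu-\delta-g$. The other coordinates have valuation at least $m-\mu+\delta$, and we replace them by $0$ without changing $x+\Gamma_{m-\mu}$. Averaging as in Lemma \ref{average} now gives $x'\in x+\Gamma_{m-\mu}$ that is centred at level $m-\mu$, with $x'_i=0$ for $i\notin J$ and $v(x_i')=v(x_i)$ for $i\in J$.

If $u\in\St_{m-\mu}(x')\cap\U_2$, then $v((\rho_i(u)^{-1}-1)x'_i)\geq m-\mu-\delta$, so $\rho_i(u)\in\U_g$ for all $i\in J$. As $\bigcap_{i\in J}\ker\rho_i$ fixes $x'$, the claim follows from \eqref{near}.
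\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $x\in\Delta_n$ and $e>M$. By Lemma \ref{gap} and Proposition \ref{scale}, the $\mu$-step ancestor $C_{n,e-\mu}(x')$ of $C_{n,e}(x)$ is a $(k+\mu)$-step twin of $C_{n,e-\mu+d}(x')$. The corresponding isomorphism maps $C_{n,e}(x)$ to a $k$-step twin at depth $e+d$, which is capable because $k\geq1$. Thus \eqref{mono} holds for $e>M$, and the rest of the proof of Theorem \ref{general} is unchanged.

For $p\geq11$, Theorem \ref{main} follows as before. For $p=7$ we have $c=p-1$, and we use \eqref{first} twice. Transfer the given group from $\B_p(n+d,n+d-c)$ to $\B_p(n+2d)$. Theorem \ref{general}, with $n+d$ in place of $n$, yields a $d$-step twin at depth $n-c-d$ in $\B_p(n+d)$. Transfer this twin from $\B_p(n+d,n-c)$ to $\B_p(n)$.
\end{proof}

\end{document}
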